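\documentclass[pre,aps,onecolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\sech}{sech}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tm}{t_{\rm mic}}
\newcommand{\td}{t_{\rm d}}
\newcommand{\sd}{s_{\rm DS}}

\begin{document}

\title{When microcanonical symmetry breaking precedes the glass transition:\\ Exact results for the planted $p$-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The planted $p$-spin model on a regular random graph of degree $K$ is predicted to polarize discontinuously in the microcanonical ensemble, at an energy density $u_{\rm mic}$ above the dynamical glass threshold $u_{\rm d}$. Here we determine rigorously the quenched microcanonical entropy of the noiseless model for all $p,K\ge3$, including its nonconcave part. There is exactly one transition if $K>p$ and none otherwise, and it always precedes the static glass transition. We prove that $u_{\rm mic}>u_{\rm d}$ for $p=3$ and every $K\ge4$, and that this behavior is special to three-body interactions. For every $p\ge4$ the order is reversed at $K=p+1$, and for large $p$ it stays reversed up to $K=[(1+o(1))\,p/(2\ln p)]^p$. For every noise level below one half we also locate the transition to leading order in $K$.
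\end{abstract}

\maketitle

\section{Introduction}

The planted $p$-spin model on a sparse random graph is a ferromagnet with a glass transition~\cite{Franz}, and it is also the decoding problem of the Sourlas code~\cite{Sourlas}. On cooling, its disordered symmetric (DS) phase breaks into glassy states at an energy density $u_{\rm d}$, which is located by the tree reconstruction problem~\cite{MM}. These states obstruct the search for the planted configuration.

Zhou and Liao~\cite{ZL}, following work on the Potts model~\cite{Zhou}, proposed a way around this obstruction. At fixed energy density, a microcanonical polarized (MP) phase overtakes the DS phase below a value $u_{\rm mic}$. They called this microcanonical spontaneous symmetry breaking (MSSB), and their main result is $u_{\rm mic}>u_{\rm d}$. The evidence consists of replica-symmetric cavity computations for $p=3$, tabulated for $4\le K\le10$ at zero noise, and of simulations. Related entropic barriers were studied in Ref.~\cite{Bellitti}.

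To our knowledge this picture has not been proved. The MP phase is an unstable fixed point of belief propagation, so the canonical free energy does not determine its entropy. The closest rigorous work is by Gheissari, Perkins and Yap~\cite{GPY}, who treat unstable fixed points of the two-body Ising ferromagnet at fixed magnetization, at temperatures above the reconstruction threshold. Like Refs.~\cite{Shriver,Potts}, they use non-reconstruction to control a second moment. For the present problem one must also show that the MP phase is non-reconstructible wherever it dominates, and one must control the DS phase \emph{beyond} its reconstruction threshold.

In this work we do both, for all $p$ and $K$. This gives the exact microcanonical phase diagram at zero noise. We then compare $u_{\rm mic}$ with the static and dynamical glass thresholds. The first comparison always favors MSSB. The second confirms Ref.~\cite{ZL} for $p=3$, but for large $p$ it favors MSSB only when the degree is superexponential in $p$. Finally we treat noisy planting at large degree.

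\section{Theoretical results}

There are $N$ spins of degree $K$ and $M=\alpha N$ clauses with $p$ slots each, where $\alpha=K/p$. The $KN$ half-edges are matched to the slots uniformly at random. After a gauge transformation the planted configuration is all-plus, and
\begin{equation}
E(\sigma)=-\sum_{a=1}^M J_a\prod_{j\in\partial a}\sigma_j,\qquad m(\sigma)=\frac1N\sum_j\sigma_j
\end{equation}
are the energy and the overlap with it. The couplings $J_a=\pm1$ are independent with mean $\theta=1-2\varepsilon$, where $\varepsilon$ is the noise level.

We use the scaled energy $t(\sigma)=-E(\sigma)/M$. The energy density is $u=-\alpha t$, so $u_{\rm mic}>u_{\rm d}$ reads $\tm<\td$. The microcanonical ensemble is the uniform law on $\Omega_t=\{\sigma:t(\sigma)\ge t\}$, as in the algorithms of Ref.~\cite{ZL}. Limits $N\to\infty$ are in probability, and ``w.h.p.'' means with probability tending to one.

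Throughout, $n=K-1$, $d=p-1$, and
\begin{equation}
I(x)=x\atanh x+\tfrac12\ln(1-x^2)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)},\qquad \sd(t)=\ln2-\alpha I(t).
\end{equation}
A spin of mean $x$ has entropy $\ln2-I(x)$, and $I(x)/x^2$ increases from $1/2$ to $\ln 2$ on $(0,1]$.

The polarized mean-field fixed points~\cite{Franz,ZL} form a curve parametrized by the cavity field $h>0$:
\begin{subequations}\label{curve}
\begin{align}
&y=h/n,\qquad x=\tanh h,\qquad v=\tanh y,\qquad b=\tanh\beta=v/x^d,\qquad \tanh\gamma=x^p,\\
&m=\tanh(h+y),\qquad t=\tanh(\beta+\gamma),\\
&G=\alpha(\gamma t-\ln\cosh\gamma)+K\ln\cosh h-n\ln\cosh(h+y).
\end{align}
\end{subequations}
Only values of $h$ with $b<1$ are admitted.

\begin{theorem}\label{th1}
Let $\varepsilon=0$ and $p,K\ge3$. If $K>p$, then $G(h)$ has exactly one zero $h_{\rm mic}$, and $t(h)$ increases from $\tm:=t(h_{\rm mic})\in(0,1)$ to $1$ on $h\ge h_{\rm mic}$. If $K\le p$, set $\tm=1$. For every $t\in[0,1)$,
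\begin{equation}\label{entropy}
\frac1N\ln|\Omega_t|\to s(t)=\begin{cases}\sd(t),&t<\tm,\\ \sd(t)+G(h),&t=t(h),\ h\ge h_{\rm mic}.\end{cases}
\end{equation}
The overlap of a uniform sample from $\Omega_t$ tends to $0$ for $t<\tm$. For $t>\tm$ it tends to $m(h)>m(h_{\rm mic})>0$, up to a sign when $p$ is even. The inverse temperature ${\rm d}s/{\rm d}u$ drops by $\gamma(h_{\rm mic})$ at the transition.
\end{theorem}

We next define the glass thresholds. An exchangeable law $\mu$ on $\{\pm1\}^p$ defines a \emph{broadcast process} on the hypertree: moving away from the root, each clause draws its $d$ child spins from $\mu$ conditioned on its parent spin. The process is \emph{non-reconstructible} if the spins at depth $R$ become independent of the root as $R\to\infty$. As in Refs.~\cite{MM,ZL}, $\td$ is the infimum of the values $t>0$ at which
\begin{equation}\label{mut}
\mu_t(\sigma_1,\dots,\sigma_p)=2^{-p}(1+t\,\sigma_1\cdots\sigma_p)
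\end{equation}
is reconstructible. The static (Kauzmann) threshold $t_{\rm c}$ is the largest value below which the unplanted model, $\varepsilon=1/2$, has $N^{-1}\ln|\Omega_t|\to\sd(t)$.

\begin{theorem}\label{th2}
Let $K>p\ge3$.
\begin{enumerate}
\item[(a)] In all cases $\tm<t_{\rm c}$.
\item[(b)] If $p=3$, then $\tm<\td$ for every $K\ge4$.
\item[(c)] If $p\ge4$, then $\tm>\td$ for $K=p+1$, and $\tm<\td$ for $K\ge(2p\ln2)^p$.
\item[(d)] For each $\delta\in(0,1)$ and all sufficiently large $p$,
\[
\tm>\td\ \text{ for all }K\le\Bigl[\frac{(1-\delta)p}{2\ln p}\Bigr]^p,\qquad
\tm<\td\ \text{ for all }K\ge\Bigl[\frac{(1+\delta)p}{2\ln p}\Bigr]^p .
\]
\end{enumerate}
\end{theorem}

Thus $p=3$ is the only case in which MSSB, whenever it exists, precedes the dynamical transition.

\begin{theorem}\label{th3}
Fix $p\ge3$, $0\le\varepsilon<1/2$ and $\lambda>0$, and put
\begin{equation}
m_*=\Bigl(\frac{p-2}{K\theta^2}\Bigr)^{1/(2p-2)},\qquad t_*=\frac{p-1}{p-2}\,\theta m_*^p,\qquad t=\lambda t_* .
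\end{equation}
For every sufficiently large $K$ we have $t<\td$, and a uniform sample from $\Omega_t$ satisfies $m(\sigma)\to0$ if $\lambda<1$, and $|m(\sigma)|>m_*$ w.h.p.\ if $\lambda>1$.
\end{theorem}

For $p=3$, polarization therefore sets in at $u\sim-\frac23K^{1/4}\theta^{-1/2}$, whereas $|u_{\rm d}|$ grows at least as $K^{1/2}$.

The proofs use a few values of elementary functions, including those in Table~\ref{tab}. All are direct evaluations of closed formulas.

\begin{table}[h]
\caption{\label{tab}Five points of the curve (\ref{curve}).}
\begin{tabular}{cc|cccr}
\hline\hline
$(p,K)$&$h$&$x$&$v$&$t$&$G$\\ \hline
$(3,4)$&1.08&0.793199&0.345214&0.8225&$-0.0103$\\
$(3,4)$&1.14&0.814414&0.362707&0.8391&$+0.0024$\\
$(3,5)$&0.94&0.735222&0.230768&0.7048&$+0.0033$\\
$(3,6)$&0.85&0.691069&0.168381&0.6115&$+0.0063$\\
$(4,5)$&1.60&0.921669&0.379949&0.8939&$-0.0078$\\
\hline\hline
\end{tabular}
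\end{table}

\section{The microcanonical entropy}

In this section we prove Theorems~\ref{th1} and \ref{th2}(a). The noise is zero unless stated otherwise.

\subsection{Counting by types}

The \emph{type} of a configuration is the empirical law $\mu$ of its $M$ clause patterns. Let $\bar\mu$ be the one-spin marginal, averaged over the slots. Write $H$ for entropy and $D$ for relative entropy. The expected number of configurations of type $\mu$ is
\begin{equation}\label{Sigma}
\frac{\binom{N}{N\bar\mu}\binom{M}{M\mu}}{\binom{KN}{KN\bar\mu}}=e^{N\Sigma(\mu)+O(\ln N)},\qquad
\Sigma(\mu)=\alpha H(\mu)-nH(\bar\mu)=H(\bar\mu)-\alpha D(\mu\|\bar\mu^{\otimes p}),
\end{equation}
where the brackets are multinomial coefficients. The same formula counts pairs of configurations, with alphabet $\{\pm1\}^2$. There are polynomially many types, and every law is a limit of realizable types.

Lower bounds will come from a standard concentration argument~\cite{Frieze,BBS}, valid at any noise.

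\begin{lemma}\label{conc}
Suppose that with probability $e^{-o(N)}$ there are at least $e^{NS-o(N)}$ configurations with $t(\sigma)\ge t-o(1)$. Then for each $\delta>0$, w.h.p.\ $|\Omega_{t-\delta}|\ge e^{N(S-\delta)}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the least number of clauses that must be altered to reach such an instance. Exchanging two slots or flipping a coupling changes $\Delta$ by at most $2$. Azuma's inequality gives $P(|\Delta-\E\Delta|\ge\rho N)\le2e^{-c\rho^2N}$ for some $c>0$. Since $P(\Delta=0)=e^{-o(N)}$, we get $\Delta=o(N)$ w.h.p. Altering $\Delta$ clauses changes every $t(\sigma)$ by at most $2\Delta/M$.
\end{proof}

\subsection{The annealed entropy}

Let $\phi(m,t)$ be the maximum of $\Sigma$ over laws with mean spin $m$ and mean parity $t$. In the interior of its domain the maximizer is the maximum-entropy law
\begin{equation}\label{tilt}
\mu\propto\exp\Bigl(\beta\prod_j\sigma_j+h\sum_j\sigma_j\Bigr).
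\end{equation}
Define $x,b,\gamma$ from $h,\beta$ as before, and define $y$ by $\tanh y=bx^d$. Then $m=\tanh(h+y)$ and $t=\tanh(\beta+\gamma)$. At fixed $t\in(-1,1)$, $h$ increases from $-\infty$ to $\infty$ as $m$ crosses its range, and $h=0$ at $m=0$. Legendre duality gives
\begin{equation}\label{deriv}
\phi(0,t)=\sd(t),\qquad \partial_m\phi=ny-h,\qquad \partial_t\phi=-\alpha\beta,\qquad \partial_t(\phi-\sd)=\alpha\gamma .
\end{equation}
The stationary points with $m>0$ are therefore the points of the curve (\ref{curve}). Substituting (\ref{tilt}) in (\ref{Sigma}) shows that $\phi-\sd=G$ there.

For even $p$, $\phi$ is even in $m$, and for odd $p$, $\phi(-m,-t)=\phi(m,t)$. With the last identity in (\ref{deriv}) this yields $\phi(m,t)\le\phi(|m|,|t|)$, strictly when $p$ is odd and $m<0<t$. So it suffices to consider $m,t\ge0$.

Appendix~\ref{app} proves the following fact.

\begin{lemma}\label{uni}
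The admitted values of $h$ form a half-line. On it $t(h)$ decreases strictly from $1$ to a minimum $t_{\rm sp}>0$, and then increases strictly to $1$. Points with $x^p\ge b$ lie on the increasing branch.
\end{lemma}

At fixed $h>0$, $y$ increases with $t$. Hence $\partial_m\phi>0$ exactly when $h$ is admitted and $t>t(h)$. For $t\le t_{\rm sp}$ the function $\phi(\cdot,t)$ is decreasing on $m\ge0$. For $t>t_{\rm sp}$ it has one local minimum, where $G<0$, followed by one local maximum, which lies on the increasing branch.

Along that branch ${\rm d}G/{\rm d}t=\alpha\gamma>0$, and $G<0$ at $t_{\rm sp}$. As $h\to\infty$ the law (\ref{tilt}) becomes a point mass, so $G\to-\sd(1)=(\alpha-1)\ln2$. Thus $G$ has one zero if $K>p$ and none otherwise. In the first case $G(h)\ge0$ exactly when $h\ge h_{\rm mic}$.

It follows that $\max_m\phi(m,t)$ is the function $s(t)$ of Eq.~(\ref{entropy}). It is continuous and strictly decreasing, with slope $-\alpha\atanh t$ below $\tm$ and $-\alpha\beta$ above it. Extending $s$ to $t=1$ by continuity, we have
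\begin{equation}\label{ann}
\Sigma(\mu)\le s(|t|)\quad\text{for every law $\mu$ of mean parity $t$.}
\end{equation}
Markov's inequality gives the upper bound in Eq.~(\ref{entropy}). For $t\ne\tm$ it also gives a strictly smaller exponent for configurations whose overlap is bounded away from the stated limit. To prove Theorem~\ref{th1}, it remains to prove the lower bound in Eq.~(\ref{entropy}).

\subsection{The disordered symmetric phase}

Here we use the fact that the sitewise product of two configurations is again a configuration. Applied to this product, the first-moment bound (\ref{ann}) controls the second moment all the way to $\tm$, whether or not reconstruction is possible.

Let $(X,Y)$ have a joint law $\pi$ with both marginals equal to $\mu_t$. Let $\nu$ be the law of the coordinatewise product $XY$. Let $A,B$ be the parities of $X,Y$, and put $t'=\E[AB]$. Both spins at a slot are unbiased, so $H(\bar\pi)=\ln2+H(\bar\nu)$. Moreover,
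\[
H(\pi)=H(\nu)+H(X|XY)\le H(\nu)+d\ln2+H(A|AB).
\]
Using (\ref{ann}) for $\nu$, we obtain
\begin{equation}\label{pair}
\Sigma(\pi)\le s(|t'|)+(1-\alpha)\ln2+\alpha H(A|AB).
\end{equation}
Note that $\sd(t)=(1-\alpha)\ln2+\alpha H(A)$. There are two cases.

(i) If $|t'|\le\tm$, then $s(|t'|)=(1-\alpha)\ln2+\alpha H(AB)$. The right side of (\ref{pair}) equals $2(1-\alpha)\ln2+\alpha H(A,B)$, which is at most $2\sd(t)$. This holds for any $t$.

(ii) If $|t'|\ge\tm\ge t$, then $s(|t'|)\le s(t)=\sd(t)$ and $H(A|AB)\le H(A)$. The right side is again at most $2\sd(t)$.

So for $t<\tm$, the number $Z$ of configurations of a given type tending to $\mu_t$ obeys $\E Z^2\le e^{o(N)}(\E Z)^2$. The Paley--Zygmund inequality, Lemma~\ref{conc} and the continuity of $\sd$ give the lower bound for all $t<\tm$.

The same calculation proves Theorem~\ref{th2}(a). In the unplanted model, the number of configurations at scaled energy $t$ has first-moment exponent $\sd(t)$. For a pair whose product has type $\nu$, the probability over the couplings that both have this energy is $\exp\{-M[\ln2-H(A|AB)]+o(N)\}$. The second-moment exponent is thus bounded by the maximum of the right side of (\ref{pair}).

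At $t=\tm$ the inequality in (ii) is strict. Indeed, equality requires $|t'|=t$ and independence of $A$ and $AB$. Independence gives $t=\E B=tt'$, which is impossible. By compactness, (ii) persists for all $|t'|\ge\tm$ when $t$ is slightly above $\tm$. Hence $t_{\rm c}>\tm$.

\subsection{The polarized phase}

Fix a point of the curve (\ref{curve}) and let $\mu$ be its law (\ref{tilt}). Define
\begin{equation}
\Gamma=\frac{n(b^2-v^2)}{(1-b^2)(1-v^2)}=n(\sinh^2\beta-\sinh^2y).
\end{equation}

\begin{lemma}\label{nonrec}
If $\Gamma<1$, the broadcast process of $\mu$ is non-reconstructible.
\end{lemma}

\begin{proof}
We use a contraction coefficient, in the spirit of Ref.~\cite{GP}. For an observation of a binary spin, let $\eta$ be the largest fraction of the spin's variance that it explains, over all priors. Conditioning successively shows that conditionally independent observations satisfy $1-\eta\ge\prod_a(1-\eta_a)$, so $\eta\le\sum_a\eta_a$. Let $\eta_R$ be the coefficient of the depth-$R$ spins below a vertex with $n$ child clauses.

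Consider one clause. Let $P_0$ be the law of the observations below it when its children are independent with mean $x$. Under $P_0$ the posterior means $\xi_j$ of the children are independent, with mean $x$ and second moment at most $x^2+(1-x^2)\eta_R$. Put $\zeta=b\prod_j\xi_j$. Then $|\zeta|\le b$ and $\E_0\zeta=v$. By convexity in $\eta_R$,
\[
{\rm Var}_0\,\zeta\le b^2[x^2+(1-x^2)\eta_R]^d-v^2\le\eta_R(b^2-v^2).
\]
Given the parent spin $\sigma$, the observations have density $(1+\sigma\zeta)/(1+\sigma v)$ with respect to $P_0$. Any nondegenerate prior is proportional to $(1+r\sigma)(1+v\sigma)$ for some $|r|<1$. The posterior mean is then $(r+\zeta)/(1+r\zeta)$, and the explained fraction is
\[
\frac{1-r^2}{(1-v^2)(1+rv)}\,\E_0\frac{(\zeta-v)^2}{1+r\zeta}\le\frac{{\rm Var}_0\,\zeta}{(1-v^2)(1-b^2)} .
\]
Here we used $(1+rv)(1+r\zeta)\ge(1-|r|b)^2\ge(1-r^2)(1-b^2)$. Therefore $\eta_{R+1}\le\Gamma\eta_R$. A root with $K$ clauses costs only a factor $K/n$.
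\end{proof}

The key estimate, proved in Appendix~\ref{app}, is that entropic dominance forces this condition.

\begin{lemma}\label{key}
If $K>p\ge3$ and $G(h)\ge0$, then $\Gamma<1$ and
\begin{equation}\label{xlow}
x^{2d}\ge\frac vh\Bigl(p-2-\frac{h^2}{3}\Bigr).
\end{equation}
\end{lemma}

We now turn non-reconstruction into a lower bound, adapting the truncated second moment of Refs.~\cite{Potts,GPY}. We stabilize the fixed point by a quadratic penalty, as in the Gaussian ensemble~\cite{Heth}. Let $h>h_{\rm mic}$ and
\begin{equation}
W(\sigma)=\exp\{-\beta E(\sigma)-N\kappa[m(\sigma)-m]^2\},\qquad\kappa=\frac{n}{1-m^2},\qquad Z=\sum_\sigma W(\sigma).
\end{equation}
Since $Kh=n\atanh m$, a type $\mu'$ with mean spin $m'$ contributes to $\E Z$ with exponent
\[
\Sigma(\mu)+\alpha\beta t-\alpha D(\mu'\|\mu)+\bigl[nD(\bar\mu'\|\bar\mu)-\kappa(m'-m)^2\bigr].
\]
The bracket is nonpositive because $D\le\chi^2$. So $\mu$ is the unique maximizer.

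Let $P^*$ be the joint law of the graph $\mathcal G$ and $\sigma$ proportional to $P(\mathcal G)W(\sigma)$. Let $\langle\cdot\rangle$ denote the average given $\mathcal G$. Under $P^*$ the type of $\sigma$ tends to $\mu$. Given $\sigma$ and the clause patterns, the matching is uniform among those that preserve spins. Hence the depth-$R$ neighborhood of a random vertex $i$ converges in law to the broadcast process.

Condition on $\mathcal G$ and on all spins at distance at least $R$ from $i$. Over the possible inner configurations, the penalty varies by $O_R(|m(\sigma)-m|+1/N)$, which tends to zero. So the conditional law approaches the zero-field Gibbs law at inverse temperature $\beta$ with the given boundary. The broadcast process has the same conditional law, since its field at an inner vertex is $Kh-n\atanh m=0$.

By Lemmas~\ref{nonrec} and \ref{key}, the conditional mean of $\sigma_i$ therefore tends to $m$ in $L^1$, as $N\to\infty$ and then $R\to\infty$. For two independent samples put $C=N^{-1}\sum_i(\sigma_i-m)(\sigma_i'-m)$. Only boundedly many vertices lie within distance $R$ of $i$, so
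\begin{equation}
\E^*\langle C^2\rangle=\frac1{N^2}\sum_{i,j}\E^*\langle(\sigma_i-m)(\sigma_j-m)\rangle^2\to0 .
\end{equation}

Consequently there are $\delta_N\to0$ and a set $\mathcal A$ of graphs with $P^*(\mathcal A)\ge1/2$ and the following property. On $\mathcal A$, at least half of $Z^2$ comes from pairs with $|C|\le\delta_N$ and both types within $\delta_N$ of $\mu$. The joint type $\pi$ of such a pair has $H(\bar\pi)=2H(\bar\mu)+o(1)$ and $H(\pi)\le2H(\mu)+o(1)$. Equation (\ref{Sigma}) gives
\[
\E[Z^21_{\mathcal A}]\le e^{o(N)}(\E Z)^2,\qquad\text{while}\qquad\E[Z1_{\mathcal A}]=P^*(\mathcal A)\,\E Z\ge\tfrac12\E Z .
\]
By the Paley--Zygmund inequality, with probability $e^{-o(N)}$ we have $\mathcal G\in\mathcal A$ and $Z\ge\E Z/4$. On that event there are at least $e^{N\Sigma(\mu)-o(N)}$ configurations with type within $\delta_N$ of $\mu$. Lemma~\ref{conc} and continuity give the lower bound for all $t\ge\tm$. This completes the proof of Theorem~\ref{th1}.

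\section{Comparison with the dynamical transition}

In this section we prove Theorem~\ref{th2}(b)--(d). We use two consequences of Eq.~(\ref{Sigma}). Every law of mean spin $m$ has $\Sigma\le\ln2-I(m)$. The product law attains this value and has mean parity $m^p$, so
\begin{equation}\label{prod}
I(t^{1/p})<\alpha I(t)\quad\Longrightarrow\quad\tm<t .
\end{equation}

\subsection{Bounds on reconstruction}

We use the channel comparison method of Ref.~\cite{GRP}, which has a short direct proof here. For the law (\ref{mut}), let $q_R$ be the mean square of the posterior mean of a root with $n$ child clauses, given depth $R$. Then $q_0=1$, and reconstruction means $q_R\not\to0$.

Let $g_k(\tau)$ be the same quantity for an unbiased spin seen through $k$ independent binary symmetric channels of squared bias $\tau$. It increases with $\tau$. Summing over the outputs gives
\begin{equation}\label{gk}
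1-g_k(\tau)=(1-\tau)^{k/2}\,\E\sech(S_k\atanh\sqrt\tau),
\end{equation}
where $S_k$ is a sum of $k$ independent unbiased signs.

A clause sends a symmetric message $\zeta$ with $\zeta^2\le t^2$ and $\E\zeta^2=t^2q_R^d$. Combining symmetric messages of magnitudes $r$ and $|\zeta|$ leaves the mean posterior variance $(1-r^2)(1-\zeta^2)/(1-r^2\zeta^2)$. This is concave in $\zeta^2$ and at least $(1-r^2)(1-\zeta^2)$. Applying Jensen's inequality to one message at a time, we get
\begin{equation}\label{rec}
g_n(t^2q_R^d)\le q_{R+1}\le\E\,g_L(t^2)\le1-(1-t^2q_R^d)^n\le nt^2q_R^d,
\end{equation}
where $L$ is binomial with parameters $n$ and $q_R^d$. All these bounds are monotone in $t$. In particular $\td\ge n^{-1/2}$. Also, $\td\le t$ whenever $g_n(t^2q^d)\ge q$ for some $q\in(0,1]$.

\subsection{Three-body interactions}

For $K=4$ and $t=0.84$, Eq.~(\ref{gk}) gives $g_1\le0.71$, $g_2\le0.83$ and $g_3\le0.94$. Writing $q=q_R$, the binomial bound in (\ref{rec}) becomes
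\[
q_{R+1}/q\le2.13q-1.77q^3+0.58q^5 .
\]
On $[0,1]$ the right side has a single maximum, near $q=0.770$, with value $0.989$. So $\td\ge0.84$. The second row of Table~\ref{tab} has $G>0$, so $\tm<0.84$.

For $K\ge5$ take $t^2=2/n$. Then $q_{R+1}\le1-(1-2q^2/n)^n\le1-(1-q^2/2)^4$. The ratio of the last expression to $q$ has a single maximum on $[0,1]$, near $q=0.810$, with value $0.983$. So $\td\ge\sqrt{2/n}$. The third and fourth rows of Table~\ref{tab} show that $\tm<\sqrt{2/n}$ for $K=5$ and $6$.

For $K\ge7$ we use (\ref{prod}) with $t^2=2/n\le1/3$. Since $I(m)/m^2<0.585$ at $m=3^{-1/6}$,
\[
3I(t^{1/3})<2.212\,n^{-1/3},\qquad 3\alpha I(t)\ge K\Bigl(\frac{t^2}2+\frac{t^4}{12}\Bigr)\ge1+\frac4{3n}.
\]
The function $n^{1/3}(1+\frac4{3n})$ exceeds $2.22$ at $n=6$ and increases afterwards. This proves (b).

\subsection{The smallest degree for $p\ge4$}

Let $K=p+1$, so $n=p$. The expectation in (\ref{gk}) is at most $\sqrt{1-\tau}$ for odd $k$. For even $k\ge4$ it is at most $\frac38+\frac58\frac{1-\tau}{1+\tau}$.

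For $p=4$ take $t=0.89$ and $q=0.9$. Then $1-g_4(t^2q^3)<0.097<1-q$, so $\td\le0.89$. The last row of Table~\ref{tab} has $x^4>b$, so it lies on the increasing branch. It has $G<0$, and hence $\tm>0.893$.

For $p\ge5$ take $t=0.9$ and $q=1-1/(4d)$. Then $t^2q^d\ge0.6075$, and the two bounds above give
\[
1-g_p(0.6075)\le0.3925^{(p+1)/2}\le1/(4d).
\]
The last inequality holds at $p=5$ and follows for larger $p$ by induction. So $\td\le0.9$.

Now consider $h_0=\frac12\ln(6p)$ on the curve (\ref{curve}). There $x=(6p-1)/(6p+1)$, so $0.716<x^p<0.717$, and $xv<0.33$. Hence $t(h_0)=(x^p+xv/x^p)/(1+xv)<0.89$. By Lemma~\ref{uni}, the point of the increasing branch with $t=0.9$ has $h>h_0$. Its overlap exceeds $\tanh(Kh_0/p)>\tanh2$, so its entropy is less than $\ln2-I(\tanh2)<0.091$. On the other hand, $\sd(0.9)\ge\ln2-\frac65I(0.9)>0.099$. Hence $\tm>0.9$.

For the second half of (c), take $t^2=1/K<\td^2$. If $K\ge(2p\ln2)^p$, then $I(t^{1/p})<K^{-1/p}\ln2\le1/(2p)<\alpha I(t)$, and (\ref{prod}) applies.

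\subsection{Large $p$}

Put $t^2=c\ln p/n$ with $c$ fixed. The estimates below are uniform in $n\ge p$ as $p\to\infty$.

If $c>2$, take $q=1-p^{-c'}$ with $1<c'<c/2$. Then $q^d\to1$ and $1-g_n(t^2q^d)\le p^{-c/2+o(1)}\le1-q$. So $\td\le t$.

If $c<2$, Eq.~(\ref{gk}), the bound $\sech z\ge e^{-|z|}$ and Jensen's inequality give
\[
1-q_1\ge(1-t^2)^{n/2}e^{-\sqrt n\atanh t}=p^{-c/2-o(1)} .
\]
Then (\ref{rec}) gives $q_2\le(c\ln p)\,e^{-d(1-q_1)}=o(1)$, and further iteration drives $q_R$ to zero. So $\td\ge t$. The resulting scale $n\td^2\sim2\ln p$ is the one known for the fully connected model~\cite{Alaoui}.

Suppose $K^{1/p}\ge(1+\delta)p/(2\ln p)$, and choose $2/(1+\delta)<c<2$. Then
\[
I(t^{1/p})\le\frac{(1+o(1))\ln p}{(1+\delta)p}<\frac{c\ln p}{2p}\le\alpha I(t),
\]
so $\tm<t\le\td$ by (\ref{prod}).

Suppose instead $K^{1/p}\le(1-\delta)p/(2\ln p)$, and choose $2<c<2/(1-\delta)$. Assume $\tm\le t$. The polarized point at $t$ then satisfies $\ln2-I(m)\ge\sd(t)$, which gives
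\[
x^2\le m^2\le2\alpha I(t)=(1+o(1))\,c\ln p/p .
\]
In particular $h\to0$, so Eq.~(\ref{xlow}) yields $x^{2d}\ge1/K$. Together these imply $K^{1/p}\ge(1-o(1))p/(c\ln p)$, a contradiction. Hence $\tm>t\ge\td$, and Theorem~\ref{th2} is proved.

\section{Noisy planting}

Here we prove Theorem~\ref{th3}. Since $t_*=O(K^{-p/(2p-2)})$, we have $Kt^2\to0$, and so $t<\td$ for large $K$. Define
\begin{equation}
f_\lambda(\rho)=\lambda\frac{p-1}p\rho^p-\frac{\rho^2}2-\frac{p-2}{2p}\rho^{2p}.
\end{equation}
The weighted arithmetic--geometric mean inequality gives $f_\lambda(\rho)\le(\lambda-1)\frac{p-1}p\rho^p$, with equality at $\rho=1$. For $\lambda<1$, $f_\lambda$ is thus negative on $\rho>0$. For $\lambda>1$, its maximum on $[0,1]$ is at $\rho=1$. Since $f_\lambda'(1)=(p-1)(\lambda-1)>0$, some $\rho_0>1$ has a strictly larger value.

\emph{Upper bound.} For a configuration of overlap $m$, the slots carry independent spins of mean $m$ conditioned on their sum. The conditioning event has probability at least $1/(KN+1)$. Put $r=\theta|m|^p$. For $r\le t$, the Chernoff exponent per clause of the event $t(\sigma)\ge t$ is at least
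\[
I(t)-t\atanh r-\tfrac12\ln(1-r^2)\ge I(t)-r\atanh t+r^2/2 .
\]
The expected number of configurations in $\Omega_t$ with overlap $m$ therefore has exponent at most
\begin{equation}\label{nup}
\sd(t)+m_*^2f_{\lambda'}(|m|/m_*),\qquad\lambda'=\atanh(t)/t_*\to\lambda\quad(K\to\infty).
\end{equation}
For $r>t$, the trivial bound $\ln2-I(m)$ is below the value of (\ref{nup}) at $r=t$.

\emph{Lower bound.} Fix $\rho\ge0$. Let $m=\rho m_*$, and let $\nu$ be the one-spin law of mean $m$. Condition on couplings with typical frequencies. On the clauses with coupling $J$, prescribe the type
\[
\mu_J=\psi_J\,\nu^{\otimes p},\qquad\psi_J=1+Jb_0\prod_j(\sigma_j-m),\qquad b_0=\frac{t-\theta m^p}{(1-m^2)^p}=O(t_*).
\]
These types have overlap $m$ and scaled energy $t$. The last form of Eq.~(\ref{Sigma}) holds with the relative entropy averaged over $J$. It gives the first-moment exponent
\begin{equation}\label{nlow}
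\ln2-I(m)-\tfrac12\alpha b_0^2(1+o(1))=\sd(t)+m_*^2[f_\lambda(\rho)+o(1)]\qquad(K\to\infty).
\end{equation}
At $\rho=0$ the exponent is exactly $\sd(t)$.

Let $(\pi_J)$ be a pair type, and let $C\in[-1,1]$ be the covariance of the two spins under the averaged marginal $\bar\pi$. Pinsker's inequality gives $H(\bar\pi)\le2H(\nu)-C^2/2$. The Gibbs variational inequality, with test function $\ln[\psi_J(X)\psi_J(Y)]$, gives
\[
D(\pi_J\|\bar\pi^{\otimes p})\ge2D(\mu_J\|\nu^{\otimes p})-\ln(1+b_0^2C^p).
\]
The pair exponent thus exceeds twice (\ref{nlow}) by at most $\alpha b_0^2|C|^p-C^2/2$. This is nonpositive for large $K$, since $\alpha b_0^2\to0$. The Paley--Zygmund inequality, Lemma~\ref{conc} and continuity in $t$ show that (\ref{nlow}) is a lower bound on the quenched entropy.

For $\lambda<1$, compare (\ref{nup}) with (\ref{nlow}) at $\rho=0$. Overlaps bounded away from zero have exponentially small weight. For $\lambda>1$, use $\rho=\rho_0$. Overlaps $|m|\le m_*$ have $r<t$, and by (\ref{nup}) they have exponentially small weight. This proves Theorem~\ref{th3}.

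\section{Summary}

We obtained the quenched microcanonical entropy of the noiseless planted $p$-spin model on regular random graphs for all $p,K\ge3$. The discontinuous transition predicted in Ref.~\cite{ZL} exists exactly when $K>p$. It precedes the static glass transition, and the polarized phase is non-reconstructible wherever it dominates. The energy window $(u_{\rm d},u_{\rm mic})$ on which the proposed route relies is open for all $K\ge4$ when $p=3$. For large $p$ it opens only at $K^{1/p}\sim p/(2\ln p)$.

These are equilibrium results, with $u_{\rm d}$ defined by tree reconstruction. They give no upper bound on the time a Monte Carlo dynamics needs to cross the entropy barrier. The exact transition point at fixed $K$ and positive noise remains open. So does the question of whether, for each $p\ge4$, the order of $u_{\rm mic}$ and $u_{\rm d}$ changes only once as $K$ grows.

\appendix
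\section{Properties of the mean-field fixed points}\label{app}

Write $z=x^p$ and $w=xv$. On the curve (\ref{curve}), $b=w/z$ and $t=(z+w/z)/(1+w)$.

\begin{proof}[Proof of Lemma~\ref{uni}]
Put $\ell=-\ln x$, $\omega=-\frac12\ln w$ and $\chi=p\ell-\omega$, so that $t=\cosh\chi/\cosh\omega$. The parameter $\ell$ decreases with $h$. With a prime for ${\rm d}/{\rm d}\ell$,
\[
2\omega'=1+\frac{\sinh2ny}{n\sinh2y}.
\]
So $\omega(\ell)$ is increasing and strictly concave, $\omega(0)=0$, and $\omega/\ell$ decreases from $\infty$ to $1$. The condition $b<1$ reads $\omega/\ell>p/2$. It defines an interval $0<\ell<\ell_1$, on which $|\chi|<\omega$. Thus $0<t<1$ inside the interval, and $t\to1$ at both ends. Moreover,
\[
(\ln t)'=p\tanh\chi-\omega'(\tanh\chi+\tanh\omega).
\]
This is negative on the initial interval where $\chi\le0$, that is, where $z\ge b$. Where $\chi>0$ we have $\omega'<\omega/\ell<p$, and $(\ln t)'$ has the sign of
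\[
\Bigl(\frac p{\omega'}-1\Bigr)\frac{\tanh\chi}{\tanh\omega}-1 .
\]
The first factor is positive and strictly increasing. So is the second, because $\omega$ and $r=\chi/\omega\in(0,1)$ increase with $\ell$, and $\tanh(r\omega)/\tanh\omega$ increases in both. Hence $t'$ changes sign exactly once.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We first prove Eq.~(\ref{xlow}). The function $\gamma\coth\gamma-\ln\cosh\gamma$ decreases from $1$, and $I(z)\le x^{2d}I(x)$. Therefore
\begin{equation}\label{A1}
\gamma t-\ln\cosh\gamma=\frac{I(z)+w(\gamma\coth\gamma-\ln\cosh\gamma)}{1+w}\le\frac{x^{2d}I(x)+w}{1+w}.
\end{equation}
The derivative of $r^{-1}\ln\cosh r$ is $j(r)=I(\tanh r)/r^2=\int_0^1\rho\sech^2(\rho r)\,{\rm d}\rho$. The product $j(r)\cosh^2r$ is increasing, so
\begin{equation}\label{A2}
\frac nK\ln\cosh(h+y)-\ln\cosh h=h\int_h^{h+y}j(r)\,{\rm d}r\ge\frac{I(x)}h\,\frac{m-x}{1-x^2}=\frac{vI(x)}{h(1+w)}.
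\end{equation}
The condition $G\ge0$ says that the left side of (\ref{A1}) is at least $p$ times the left side of (\ref{A2}). It thus implies $x^{2d}\ge(v/h)[p-xh/I(x)]$.

It remains to check that $xh/I(x)\le2+h^2/3$. The function $I(\tanh h)-3h\tanh h/(6+h^2)$ vanishes at $h=0$. Its derivative has the sign of
\[
18h+9h^3+h^5-3(6-h^2)\sinh h\cosh h .
\]
The subtracted term has Taylor series $18h+9h^3+\frac25h^5+\cdots$, and all its further coefficients are negative. The derivative is therefore positive, which proves (\ref{xlow}).

Now suppose that $G\ge0$ and $\Gamma\ge1$. Then $n\sinh^2\beta\ge1$, so $b^2\ge1/K$ and $x^{2d}\le Kv^2$. Combining this with (\ref{xlow}) and $v\le h/n$ gives
\begin{equation}\label{A3}
h^2\ge\frac{p-2}{4/3+1/n}.
\end{equation}
On the other hand, substituting $b=v/x^d$ shows that $\Gamma\ge1$ is equivalent to
\begin{equation}\label{A4}
\Lambda_p(h,n):=\Bigl[\sinh^2\frac hn+\frac n4\sinh^2\frac{2h}n\Bigr]\Bigl[\Bigl(1+\frac1{\sinh^2h}\Bigr)^d-1\Bigr]\ge1 .
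\end{equation}
The function $\Lambda_p$ decreases in $n$. It also decreases in $h$: dividing the first bracket by $\sinh^2h$ and multiplying the second by it leaves two decreasing factors. We contradict (\ref{A4}) in every case.

For $p=3$ and $n\ge4$, Eq.~(\ref{A3}) gives $h>0.79$, and $\Lambda_3(0.79,4)<0.89$.

For $p=4$ and $n\ge5$, it gives $h>1.1$, and $\Lambda_4(1.1,5)<0.87$.

For $p=5$ and $n\ge5$, it gives $h>1.39$, and $\Lambda_5(1.39,5)<0.87$.

For $p\ge6$, put $h_0=\frac12\ln(4p)$. Then $h_0^2\le0.421p<\frac23(p-2)$, so $h>h_0$. Since $\sinh^2h_0>d$, the second bracket of $\Lambda_p(h_0,p)$ is below $e-1$. With $y_0=h_0/p\le0.265$, the first bracket is
\[
\sinh^2y_0\,(1+p\cosh^2y_0)\le0.421\Bigl(\frac{\sinh y_0}{y_0}\Bigr)^2\Bigl(\frac16+\cosh^2y_0\Bigr)<0.54 .
\]
Hence $\Lambda_p(h_0,p)<0.93$.

The remaining pairs are $(p,K)=(3,4)$ and $(4,5)$. The first and last rows of Table~\ref{tab} have $G<0$, so $h>1.08$ and $h>1.6$, respectively. Finally, $\Lambda_3(1.08,3)<0.92$ and $\Lambda_4(1.6,4)<0.61$.
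\end{proof}

\end{document}
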